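\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CKh}{\operatorname{CKh}}
\newcommand{\Kh}{\operatorname{Kh}}
\newcommand{\KhP}{\operatorname{KhP}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tr}{\operatorname{tr}}

\title[Invariance of equivariant Khovanov homology]{An elementary proof of the invariance of equivariant Khovanov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Politarczyk's theorem that equivariant Khovanov homology is an invariant of periodic links, for every period, coefficient ring and coefficient module. A single filtration handles a whole orbit of Reidemeister moves, and the invariance of ordinary Khovanov homology is not assumed. We also recover his computation for the $2$-periodic torus links $T(n,2)$ without the skein spectral sequence.
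\end{abstract}

\maketitle

\section{Introduction}

Let $g$ be the rotation of $\mathbb{R}^3$ through the angle $2\pi/m$ about the vertical axis. An oriented link is \emph{$m$-periodic} if it misses the axis and is preserved by $g$. The group $\Z_m=\langle g\rangle$ then acts on the Khovanov complex of a symmetric diagram. Politarczyk \cite{Pol19} used this action to define \emph{equivariant Khovanov homology}, with coefficients in any module over $R[\Z_m]$, where $R$ is any commutative ring. His main theorem says that the result depends only on the equivariant isotopy class of the link.

The proofs known to us are of two kinds, and both rest on the non-equivariant theory. Those of the first kind combine $m$ copies of the chain map of a Reidemeister move. Chbili \cite{Chb10} does this over $\mathbb{F}_2$ for odd $m$. In \cite{Pol19} the maps come from Bar-Natan's invariance theorem in the cobordism category and are combined by his planar composition theorem \cite{BN05}. A version for $\mathfrak{sl}_N$-homology, with an analysis of sign assignments, is given in \cite{BPY22}. Proofs of the second kind \cite{BPS21,SZ24} treat the finer stable homotopy type. They repeat $m$ times each step in the sequence of cancellations of \cite{LS14}, where the third move is handled through a tangle with six crossings.

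Our first aim is a proof that starts from the definition of the Khovanov complex and needs none of this machinery. We give each local state of a Reidemeister move a weight $-1$, $0$ or $1$, so that the differential never lowers it. The part of weight zero in all $m$ discs is visibly symmetric, it carries all the homology, and it is the same before and after the move. There is no cobordism category, no chain homotopy and no iteration over the discs. The local information is a table of four rows, with at most two cancelling pairs in each.

The cancellations inside one disc are not new. They go back to Khovanov \cite[\S5]{Kho00} and Bar-Natan \cite{BN02}, and the five-term complex left by the third move is the familiar outcome of the reduction procedure of \cite{BN07}. Recording signs in an exterior algebra is also standard \cite{BN05,Pol19}. What we add is the arrangement by weights, which performs all the cancellations at once and equivariantly.

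Our second aim is the main computation of \cite{Pol19}, that of the $2$-periodic torus links $T(n,2)$. It is obtained there by induction with a skein spectral sequence, together with Khovanov's calculation of $\Kh(T(n,2))$ and Lee's theory. We keep the last two inputs and replace the rest by one trace. The state sum for this trace is an instance of the one for difference Jones polynomials in \cite{Pol17}. These polynomials were combined with Lee's spectral sequence in \cite{BP21}, in order to obstruct periodicity.

Section~\ref{sec:complex} describes the action and the effect of an equivariant move on the complex. Section~\ref{sec:homology} deduces the invariance theorem, and Section~\ref{sec:torus} treats torus links. Statement numbers in \cite{Pol19} refer to the arXiv version.

\section{The Khovanov complex of a periodic link}\label{sec:complex}

Fix $m>1$ and a commutative ring $R$ with unit. An oriented diagram $D$ in the plane is \emph{$m$-periodic} if it misses the origin and is preserved by $g$. Let $n_+$ and $n_-$ count its positive and negative crossings.

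Let $A=R[X]/(X^2)$, with $\deg 1=1$ and $\deg X=-1$. It has multiplication $\mu$ and comultiplication $\Delta(1)=1\otimes X+X\otimes 1$, $\Delta(X)=X\otimes X$. For every $y\in A$,
\begin{equation}\label{eq:unit}
\mu(y\otimes 1)=y,\qquad \Delta(y)\in y\otimes X+A\otimes 1 .
\end{equation}
For a set $S$ of crossings, let $D_S$ be obtained by the $1$-smoothing at $S$ and the $0$-smoothing elsewhere. Let $A(S)$ be the tensor product of copies of $A$ indexed by the circles of $D_S$. For $c\notin S$, the saddle map $s_c\colon A(S)\to A(S\cup\{c\})$ is $\mu$ on two merging circles or $\Delta$ on a splitting circle, and the identity on the other factors. In the exterior algebra over $\Z$ generated by the crossings, let $E_S$ be the summand spanned by the product of the elements of $S$. The Khovanov complex is
\[
\CKh(D)=\bigoplus_S E_S\otimes A(S),\qquad
d(\omega\otimes v)=\sum_{c\notin S}\omega c\otimes s_cv ,
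\]
where $\omega\otimes v$ has bidegree $(|S|-n_-,\ \deg v+|S|+n_+-2n_-)$.

\begin{defn}\label{def:action}
The rotation permutes the crossings and carries the circles of $D_S$ to those of $D_{gS}$. We let it act on $\CKh(D)$ by
\[
g(\omega\otimes v)=\varepsilon(D)\,g\omega\otimes gv,\qquad
\varepsilon(D)=(-1)^{(m-1)n_-/m}.
\]
\end{defn}

Clearly $g^m=1$. Also $gd=dg$, since the formula for $d$ involves no ordering of crossings or circles. This is the action of \cite[\S2]{Pol19}: if the crossings are listed sector by sector, rewriting $g\omega$ in that order moves the factor from one sector past all the others, which together with $\varepsilon(D)$ gives the sign prescribed there.

An \emph{equivariant Reidemeister move} is a Reidemeister move in a disc $B_1$ together with its copies in the discs $B_i=g^{i-1}B_1$, where $B_1,\dots,B_m$ are disjoint.

\begin{thm}\label{thm:move}
If $D$ and $D'$ differ by an equivariant Reidemeister move, then $\CKh(D)$ and $\CKh(D')$ are joined by a zigzag of bidegree-preserving quasi-isomorphisms of bounded complexes of $R[\Z_m]$-modules.
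\end{thm}

The algebra we need is the following lemma. Order $\{-1,0,1\}^m$ coordinatewise.

\begin{lemma}\label{lem:weights}
Let a complex $C$ of $R[\Z_m]$-modules be a direct sum of graded $R$-submodules $C_w$, $w\in\{-1,0,1\}^m$. Suppose that $g$ permutes them by shifting the coordinates of $w$ cyclically, and that $dC_w\subset\bigoplus_{w'\ge w}C_{w'}$. Regard $C_w$ as a complex under the component $C_w\to C_w$ of $d$. If $C_w$ is acyclic for all $w\ne0$, then the inclusion and the projection
\[
C\longleftarrow\bigoplus_{w\ge0}C_w\longrightarrow C_0
\]
are equivariant quasi-isomorphisms.
\end{lemma}

\begin{proof}
Both are equivariant chain maps. Filter the cokernel of the first and the kernel of the second by $w_1+\dots+w_m$. These filtrations are finite, and their quotients are direct sums of complexes $C_w$ with $w\neq0$. So the cokernel and the kernel are acyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:move}]
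We name unoriented tangles by braid words; the strands may be oriented in any way. The $0$-smoothing of $\sigma_k$ is the identity tangle $I$ and its $1$-smoothing is the cup-cap $e_k$. For $\sigma_k^{-1}$ the two are exchanged. In a third move, turn the disc so that the strand of middle height joins the middle endpoints. The move is then $\sigma_1\sigma_2\sigma_1\leftrightarrow\sigma_2\sigma_1\sigma_2$ or the relation between the inverse words, and the latter follows from the former and second moves. We may therefore assume that $D\cap B_1$ is one of the four tangles below. Its crossings are called $a,b,c$, in the order of the word.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
\text{tangle}&\text{weight }-1&\text{weight }0&\text{weight }1\\ \hline
\text{positive kink}& &\varnothing[X]&\varnothing[1]\to a\\
\text{negative kink}&\varnothing\to a[X]&a[1]& \\
\sigma_1\sigma_1^{-1}&\varnothing\to a[X]&b&a[1]\to ab\\
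\sigma_1\sigma_2\sigma_1&a\to ac[X]&\varnothing,\ a+c,\ b,\ ab,\ cb&ac[1]\to abc
\end{array}
\]

\emph{Step 1. The decomposition.}
We call the symbols in the table \emph{types}. They are homogeneous elements of the exterior algebra on the crossings of the tangle, with $\varnothing$ the empty product. A monomial lists the crossings that receive the $1$-smoothing. Exactly one smoothing of each tangle contains a closed circle, the \emph{small circle}, and the bracket gives its label. The \emph{shape} of a type is the crossingless matching that remains when the small circle, if any, is erased. In the last row the smoothings $a$ and $c$ both have shape $e_1$, which we take as the shape of $a+c$.

Choose a type $t_i$ for each disc $B_i$, and let $\omega_i$ be the corresponding exterior element in the crossings of $B_i$. Choose also a set $S$ of crossings outside the discs. Consider the elements
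\begin{equation}\label{eq:element}
\omega_1\cdots\omega_m\,\eta\otimes v,\qquad \eta\in E_S .
\end{equation}
Here the small circles are labelled as the types prescribe, and $v$ lies in the tensor product of copies of $A$ indexed by the other circles. We identify each of those circles by the arcs outside the discs that it contains. They then depend only on $S$ and the shapes, so \eqref{eq:element} also makes sense for the type $a+c$.

In the last row we have merely replaced the basis $a,c$ by $a,a+c$. So in every row $C=\CKh(D)$ is the direct sum, over all choices of types and of $S$, of the spans of the elements \eqref{eq:element}. Let $C_w$ collect the summands in which $t_i$ has weight $w_i$ for each $i$. The rotation shifts the types, and hence the weights, cyclically.

\emph{Step 2. The hypotheses of Lemma~\ref{lem:weights}.}
Write $d=d_0+d_1+\dots+d_m$, where $d_0$ comes from the crossings outside the discs and $d_i$ from those in $B_i$. For $j\ne i$ the map $d_j$ preserves $t_i$, because its saddles miss the small circle in $B_i$ and see only the shape there.

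The map $d_i$ never lowers the weight of $t_i$. Since it adds one letter to a monomial, this is evident from the table except for $\varnothing$ and $a+c$ in the last row. On $\varnothing$ the saddles $s_a$ and $s_c$ agree, so only the types $a+c$ and $b$ appear. On $a+c$, the terms with a small circle in $B_i$ are, omitting the other exterior factors,
\[
ac\otimes s_cv+ca\otimes s_av=ac\otimes(s_cv-s_av).
\]
Both saddles split off the small circle. By \eqref{eq:unit} the terms in which it is labelled $X$ cancel, leaving only the type $ac[1]$.

Each arrow in the table is a component of $d_i$. It either splits off the small circle and keeps the terms labelled $X$, or merges the small circle labelled $1$ into another circle. By \eqref{eq:unit} it sends $v$ to $\pm v$. If $w_i\ne0$, divide $C_w$ into two summands according to whether $t_i$ is the source or the target of the arrow. This exhibits $C_w$ as the mapping cone of an isomorphism, so it is acyclic. The lemma now joins $\CKh(D)$ to $C_0$.

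\emph{Step 3. The first and second moves.}
Here there is one type $\omega$ of weight zero, and its shape is the tangle $D'\cap B_1$. The differential of $C_0$ is $d_0$, so
\[
\CKh(D')\longrightarrow C_0,\qquad \eta\otimes v\longmapsto\omega_1\cdots\omega_m\,\eta\otimes v
\]
is an isomorphism of complexes. In each disc, the number of $1$-smoothings, the degree of the labels, $n_+$ and $n_-$ increase by $(0,-1,1,0)$, $(1,1,0,1)$ and $(1,0,1,1)$ in the three rows respectively. Hence the bidegree is preserved. In each row the exterior degree $k$ of $\omega$ equals the number of negative crossings in the tangle. Thus
\[
g(\omega_1\cdots\omega_m)=(-1)^{(m-1)k}\omega_1\cdots\omega_m,
\qquad \varepsilon(D)=(-1)^{(m-1)k}\varepsilon(D'),
\]
and the isomorphism is equivariant.

\emph{Step 4. The third move.}
Steps 1 and 2 apply equally to $\sigma_2\sigma_1\sigma_2$, with crossings $a',b',c'$, and join $\CKh(D')$ to a complex $C_0'$. Match the types of weight zero by their shapes, changing the sign of the last two for $D'$:
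\[
\begin{array}{c|ccccc}
\text{shape}&I&e_1&e_2&e_1e_2&e_2e_1\\ \hline
D&\varnothing&a+c&b&ab&cb\\
D'&\varnothing&b'&a'+c'&b'c'&b'a'
\end{array}
\]
Multiply each entry on the right by the sum of the three crossings, and discard the monomials divisible by $ac$ or $a'c'$, which have nonzero weight. In both rows the result is
\[
I\mapsto e_1+e_2,\qquad e_1\mapsto e_1e_2+e_2e_1,\qquad e_2\mapsto-e_1e_2-e_2e_1,
\]
and the last two entries go to zero. On both $C_0$ and $C_0'$, the map $d_i$ is given by this rule times $(-1)^{\deg(\omega_{i+1}\cdots\omega_m\eta)}$, with a saddle map applied to $v$ in each term. A saddle map is determined by the circles before and after it, hence by $S$ and the shapes. The same is true of the saddles in $d_0$. So substituting the row of $D'$ for the row of $D$ in \eqref{eq:element} is an isomorphism of complexes $C_0\to C_0'$. Matched entries have equal exterior degrees, and $D$ and $D'$ have the same $n_\pm$. Therefore the isomorphism preserves the bidegree and commutes with $g$.
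\end{proof}

\begin{rem}
Apart from the quantum grading, we used the formulas for $\mu$ and $\Delta$ only through \eqref{eq:unit}. The proof therefore applies to all the Frobenius algebras $R[X]/(X^2-hX-t)$ with counit $1\mapsto0$, $X\mapsto1$, including those of Lee and Bar-Natan.
\end{rem}

\section{Equivariant Khovanov homology}\label{sec:homology}

Put $\Lambda=R[\Z_m]$.

\begin{defn}[{\cite[Definition 3.1]{Pol19}}]
Let $M$ be a $\Lambda$-module with a projective resolution $P_*$. The \emph{equivariant Khovanov homology}
\[
\Kh^{*,*}_{\Z_m}(D;M)=\Ext^{*,*}_\Lambda(M,\CKh(D))
\]
is the cohomology of the total complex of $\Hom_\Lambda(P_*,\CKh(D))$.
\end{defn}

\begin{thm}[{\cite[Theorem 3.2]{Pol19}}]\label{thm:main}
For all $m$, $R$ and $M$, the bigraded module $\Kh_{\Z_m}^{*,*}(D;M)$ is unchanged, up to isomorphism, by equivariant Reidemeister moves. It is an invariant of the equivariant isotopy class of the periodic link.
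\end{thm}

\begin{proof}
Let $K$ be the cone of one of the quasi-isomorphisms of Theorem~\ref{thm:move}. It is bounded and acyclic. Each $\Hom_\Lambda(P_k,K)$ is acyclic since $P_k$ is projective, and only finitely many $k$ contribute to any total degree. So the total complex of $\Hom_\Lambda(P_*,K)$ is acyclic, which proves the first claim.

An equivariant isotopy descends to an isotopy of links in the quotient of the complement of the axis, which is a thickened annulus. By Reidemeister's theorem, the quotient diagrams are related by isotopies of the annulus and Reidemeister moves in discs. The moves lift to equivariant moves. The isotopies lift to equivariant planar isotopies, which change neither the complex nor the action.
\end{proof}

These isomorphisms are induced by maps of complexes of $\Lambda$-modules. They are therefore natural in $M$ and respect the action of $\Ext^*_\Lambda(M,M)$.

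\begin{rem}
The auxiliary statement \cite[Theorem 2.9]{Pol19} has an equivariant chain homotopy equivalence where Theorem~\ref{thm:move} has quasi-isomorphisms. That stronger form fails, as the example in \cite[Remark 3.3]{Pol19} shows. Take $m=2$, $R=\Z$ and a circle around the origin with two positive kinks. In homological degree $2$ the complex is $A$, with $g=-1$. In degree $1$ it has two summands exchanged by $g$, each mapped onto $A$. Since $d(y-gy)=2\,dy$, the subcomplex on which $g=-1$ has $H^2=A/2A\neq0$. For the circle without kinks this subcomplex is zero.
\end{rem}

\section{Equivariant Khovanov homology of the torus links $T(n,2)$}\label{sec:torus}

Let $m=2$, $R=\Q$ and $n\ge2$. Represent $T(n,2)$ by the closure $D_n$ of the positive braid $(\sigma_1\cdots\sigma_{n-1})^2$, with $g$ the half-turn about the braid axis. Let $\KhP$ be the Poincar\'e polynomial of $\Kh(D_n;\Q)$. Let $\KhP_1$ and $\KhP_2$ be those of $\Kh_{\Z_2}(D_n;M)$ for the trivial and the sign representation $M$. As $\Q[\Z_2]$ is semisimple, these two groups are the $+1$ and $-1$ eigenspaces of $g$ on $\Kh(D_n;\Q)$.

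\begin{thm}[{\cite[Theorem 5.1]{Pol19}}]\label{thm:torus}
We have $\KhP_1=\KhP-\KhP_2$, where $\KhP_2=0$ for odd $n$ and $\KhP_2=t^nq^{3n}$ for even $n$.
\end{thm}

We use two non-equivariant results.
\begin{itemize}
\item[(K)] \cite[\S6.2]{Kho00} The space $\Kh(T(n,2);\Q)$ has the following basis. There are two classes $x_\pm$ of bidegree $(0,n-1\pm1)$. For $2\le i\le n$ there is a class $y_i$, of bidegree $(i,n+2i-2)$ if $i$ is even and $(i,n+2i)$ if $i$ is odd. For even $n$ there is one more class $y'$, of bidegree $(n,3n)$.
\item[(L)] \cite[\S4]{Lee05}, \cite[\S2]{Ras10} Replacing $A$ by $\Q[X]/(X^2-1)$ adds to $d$ a term of bidegree $(1,4)$. The quantum filtration then gives a spectral sequence from rational Khovanov homology to Lee homology, with differentials of bidegree $(1,4r)$, $r\ge1$. Lee homology vanishes in odd homological degrees \cite[Proposition 4.3]{Lee05}.
\end{itemize}
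Definition~\ref{def:action} applies equally to Lee's complex and preserves the filtration. So the differentials in (L) commute with $g$.

\begin{lemma}\label{lem:trace}
$\displaystyle\sum_{i,j}(-1)^iq^j\tr\bigl(g\mid\Kh^{i,j}(D_n;\Q)\bigr)=q^{n-2}+q^n+q^{n+2}-q^{3n}$.
\end{lemma}

\begin{proof}
We may take the trace on $\CKh(D_n)$, where only invariant sets $S$ of crossings contribute. There is one orbit of two crossings for each $\sigma_k$, so these sets correspond to subsets $J\subset\{1,\dots,n-1\}$. Each element of $J$ adds $2$ to both degrees and one transposition to the action on $E_S$, so it contributes a factor $-q^2$.

The quotient of the smoothing by $g$ is obtained from $n$ concentric circles by a band surgery between the $k$-th and the $(k+1)$-st for each $k\in J$. Choosing $J$ thus amounts to cutting the $n$ circles into consecutive blocks. A block of length $\ell$ uses $\ell-1$ bands and becomes a single circle. This circle surrounds the origin exactly when $\ell$ is odd, because surgery preserves the mod $2$ homology class in the annulus. An odd block therefore lifts to one invariant circle, with trace $q+q^{-1}$. An even block lifts to two exchanged circles, with trace $q^2+q^{-2}$. The generating function of one block, with $z$ recording its length, is
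\[
f=\frac{(q+q^{-1})z-q^2(q^2+q^{-2})z^2}{1-q^4z^2}.
\]
Since $n_+=2n-2$ and $n_-=0$, the required sum is $q^{2n-2}$ times the coefficient of $z^n$ in
\[
\frac1{1-f}=\frac{1-q^4z^2}{(1-qz)(1-q^{-1}z)} .
\]
With $h_k=q^{-k}+q^{2-k}+\dots+q^k$, that coefficient is
\[
h_n-q^4h_{n-2}=q^{-n}+q^{2-n}+q^{4-n}-q^{n+2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
The classes in (K) have distinct bidegrees, so $g$ acts on each by a sign. The classes $x_\pm$, $y_2$ and, for even $n$, $y'$ are alone in their quantum degrees. By Lemma~\ref{lem:trace}, $g$ fixes $x_\pm$ and $y_2$, and $gy'=-y'$.

Let $i$ be odd, with $3\le i\le n$. The class $y_i$ does not survive in Lee's spectral sequence. It supports no nonzero differential, since every class in homological degree $i+1$ has quantum degree at most $n+2i+2$. So it is hit from degree $i-1$, which is spanned by $y_{i-1}$. Hence $y_{i-1}$ and $y_i$ have the same sign. If $i<n$, then quantum degree $n+2i$ contains just $y_i$ and $y_{i+1}$, and $q^{n+2i}$ has coefficient zero in Lemma~\ref{lem:trace}. Hence $y_i$ and $y_{i+1}$ have the same sign as well.

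It follows that $g$ fixes $y_2,\dots,y_n$. So its $-1$ eigenspace is zero for odd $n$ and is spanned by $y'$ for even $n$.
\end{proof}

\end{document}
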